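\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\let\Re\relax
\DeclareMathOperator{\Re}{Re}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\sloppy

\title[Incompleteness of one-dimensional perturbations of Volterra BVP]
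{Incompleteness of one-dimensional perturbations \\
of Volterra boundary value problems \\
for the equation $y^{(n)}=\lambda y$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 34L10; Secondary 47E05, 47A55}
\keywords{Two-point boundary value problem, irregular boundary conditions,
completeness of root functions, Volterra operator, rank one perturbation}

\begin{abstract}
We study the root functions of two-point boundary value problems (BVP) for the
equation
\begin{equation*}
 y^{(n)} = \la y, \qquad x \in [0,1].
\end{equation*}
The question is whether they are complete in $L^2[0,1]$ whenever the spectrum is
infinite and discrete. We answer it in the negative. BVPs with infinite discrete
spectrum, whose root functions span a subspace of infinite codimension, are
constructed

(a) for every even $n \ge 6$, $n \ne 8$;

(b) for all sufficiently large multiples $n$ of any given integer $q \ge 3$, and
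hence for a set of orders of density one.

\noindent The boundary conditions are explicit and have two terms each. The
operators are rank one perturbations, in the resolvent sense, of operators with
empty spectrum. In one sixth order example all root functions are orthogonal to
$1-2x$. In case (b) every function in the closed span of the root functions is
analytic away from small neighborhoods of the endpoints.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{sec:intro}

\textbf{1.1.} Consider the simplest differential equation of order $n$,
\begin{equation} \label{eq:ode}
 y^{(n)} = \la y, \qquad x \in [0,1],
\end{equation}
together with $n$ linearly independent boundary conditions (BC)
\begin{equation} \label{eq:bc}
 U_j(y) := \sum_{k=0}^{n-1} \bigl(a_{jk} y^{(k)}(0) + b_{jk} y^{(k)}(1)\bigr) = 0,
 \qquad j \in \{0,\ldots,n-1\}.
\end{equation}
This boundary value problem (BVP) generates an operator $L$ in $L^2[0,1]$. It
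acts by $Ly = y^{(n)}$ on the functions from $W^{n,2}[0,1]$ that
satisfy~\eqref{eq:bc}.

The theory of such problems, with lower order terms allowed, goes back to
G.~D.~Birkhoff~\cite{Bir08}. The root functions are complete if the BC are
regular and, more generally, if the resolvent has power growth along suitable
rays (see~\cite{Nai67, Shk83}). For irregular separated BC completeness was
announced by M.~V.~Keldysh~\cite{Kel51} and proved by
A.~A.~Shkalikov~\cite{Shk76}. An approach through finite-dimensional
perturbations of Volterra operators was developed by A.~P.~Khromov~\cite{Khr06}.
The memoir of J.~Locker~\cite{Loc08} covers regular and simply irregular problems
and leaves the remaining class open. In that class the resolvent may grow
exponentially along every ray. For equation~\eqref{eq:ode} with two-term BC
$a_j y^{(j)}(0) + b_j y^{(j)}(1) = 0$, completeness theorems in this strongly
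irregular situation were obtained by V.~S.~Rykhlov~\cite{Ryk09}.

A BVP may have no eigenvalues, as the Cauchy problem does, and its eigenvalues
may also fill the plane (see~\cite{SadKan82, Akh17}). We set such cases aside.

\begin{definition} \label{def:main}
\begin{itemize}
\item[(i)] The BVP~\eqref{eq:ode}--\eqref{eq:bc} is \textbf{nondegenerate} if its
spectrum is an infinite discrete set.
\item[(ii)] The \textbf{defect} of $L$ is the codimension in $L^2[0,1]$ of the
closed span of its root functions. The operator is \textbf{complete} if its
defect is zero.
\end{itemize}
\end{definition}

All the results just mentioned point towards an affirmative answer to the
following question.

\textbf{Problem 1.} Is every nondegenerate BVP~\eqref{eq:ode}--\eqref{eq:bc}
complete?

The answer is affirmative for $n=2$ (see~\cite{LanLoc90}). It is also affirmative
for $n \in \{3,4\}$, by a standard argument recalled in the Appendix. To the best
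of our knowledge, the general case has remained open. For equations with variable
coefficients the situation is different, since completeness can depend on the
coefficients already in the second order (see~\cite{Mal08}).

\textbf{1.2.} A related result appears in a paper of A.~V.~Agibalova, A.~A.~Lunyov,
M.~M.~Malamud and L.~L.~Oridoroga~\cite{ALMO18} on the $2 \times 2$ system
$-iB^{-1}y' + Qy = \la y$, where the ratio of the entries of the diagonal matrix
$B$ is not real (see also~\cite{MalOri12}, and~\cite{BarYak16} for the abstract
setting). They show that changing a single boundary condition, which is a rank one
perturbation of the resolvent, can turn a normal operator into a complete
operator whose adjoint has infinite defect. The incompleteness
in~\cite[Proposition~4.7]{ALMO18} is proved without locating the eigenvalues. One
of the BC, combined with uniqueness for the Cauchy problem, forces an identity
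that does not contain $\la$. This identity confines all root functions to a fixed
proper subspace.

A similar confinement occurs for equation~\eqref{eq:ode}, whose characteristic roots also
have non-real ratios for $n \ge 3$. In~\cite{ALMO18} the identity says that one
component of the solution vanishes on an interval, which is impossible for a
nonzero solution of~\eqref{eq:ode}. Its place is taken by a functional equation in
the complex plane.

\textbf{1.3.} Let $q \ge 3$ be a divisor of $n$ and put $\zeta := e^{2\pi i/q}$.
Let $\alpha \in \bC$, $\alpha^q \notin \{0,1\}$, and set
\begin{equation} \label{eq:V}
 V_j(y) := y^{(j)}(0) - \alpha \zeta^j y^{(j)}(1), \qquad j \in \{0,\ldots,n-1\}.
\end{equation}
The BVP with the BC $V_0(y) = \ldots = V_{n-1}(y) = 0$ has empty spectrum.
Conditions with such twisting factors are known as a source of degenerate problems
(see~\cite{SadKan82, Loc08} for $\zeta=-1$ and~\cite{Akh17} for odd orders). We
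fix $\nu \in \{0,\ldots,n-1\}$, replace the form $V_\nu$ by an arbitrary boundary
form $U$ independent of the remaining ones, and consider the BC
\begin{equation} \label{eq:pert}
 V_j(y) = 0 \quad (j \ne \nu), \qquad U(y) = 0.
\end{equation}

\begin{theorem} \label{th:defect}
The operator generated by the BVP~\eqref{eq:ode}, \eqref{eq:pert} has infinite
defect, for all $\alpha$, $\nu$ and $U$ as above, in each of the following cases:
\begin{itemize}
\item[(i)] $q$ is odd and $n$ is even;
\item[(ii)] $q = 4$ and $n \ge 12$;
\item[(iii)] $q \ge 3$ is arbitrary and $n \ge n_0(q)$.
\end{itemize}
Moreover, for every $\delta \in (0,1/2)$ there is $n_0(q,\delta)$ such that for
$n \ge n_0(q,\delta)$ all functions in the closed span of the root functions are
analytic on $[\delta,1-\delta]$.
\end{theorem}

For a suitable form $U$ the problem is nondegenerate. This gives the main result
of the paper, a negative solution of \textbf{Problem 1}.

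\begin{theorem} \label{th:main}
Let $\cN$ be the set of orders $n$ for which there is a nondegenerate
BVP~\eqref{eq:ode}--\eqref{eq:bc} with two-term BC such that both $L$ and $L^*$
have infinite defect. Then:
\begin{itemize}
\item[(i)] $\cN$ contains every even $n \ge 6$, $n \ne 8$;
\item[(ii)] for every $q \ge 3$ the set $\cN$ contains all sufficiently large
multiples of $q$. In particular, it contains infinitely many odd numbers and has
natural density one.
\end{itemize}
In all these cases one can take, with a suitable divisor $q \ge 3$ of $n$,
\begin{equation} \label{eq:explicit}
 y(0) = 0, \qquad y^{(j)}(0) = 2 e^{2\pi i j/q}\, y^{(j)}(1),
 \quad j \in \{1,\ldots,n-1\}.
\end{equation}
\end{theorem}

Thus no completeness theorem can cover all nondegenerate problems, even within the
class of two-term BC. The following instance can be checked by hand.

\begin{example} \label{ex:six}
Let $\eps = e^{i\pi/3}$. The problem
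\begin{equation} \label{eq:six}
 y^{(6)} = \la y, \qquad y(0) = 0, \qquad
 y^{(j)}(0) = \eps^{2j-1} y^{(j)}(1), \quad j \in \{1,\ldots,5\},
\end{equation}
has infinitely many eigenvalues, namely the roots of the equation
$i\sqrt{3} \sum_{k \ge 0} \la^k/(6k)! = 1$. All its root functions are orthogonal
to $1-2x$.
\end{example}

It is classical that, for irregular separated BC, convergent \emph{series} in root
functions tend to have analytic sums (see~\cite{Khr06}). That does not prevent
completeness. In Theorem~\ref{th:defect} analyticity is inherited by the whole
\emph{closed span}.

In Section~\ref{sec:resolvent} we compute the resolvent difference and the
characteristic determinant and derive the functional equation for the root
functions. In Section~\ref{sec:annih} we write down an infinite family of
functions that annihilate them in case (i) of Theorem~\ref{th:defect}. The other
two cases follow from a priori estimates in the complex domain, which are proved
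in Section~\ref{sec:analytic}. Section~\ref{sec:main} contains the proofs of the
main results and lists the orders for which the question stays open.

\textbf{Notation.} We write $\|\cdot\|$ for the norm in $L^2[0,1]$, and
$M_g(r) := \max_{|z| \le r} |g(z)|$ for an entire function $g$. Solutions of linear
equations with constant coefficients are identified with their entire
continuations. In Sections~\ref{sec:resolvent}--\ref{sec:main} the numbers $n$,
$q$, $\alpha$, $\nu$ are as in 1.3, and
\begin{equation*}
 \omega := e^{2\pi i/n}, \qquad \eps := e^{i\pi/q}, \qquad \zeta = \eps^2.
\end{equation*}

\section{Resolvent difference and root functions of the perturbed operator}
\label{sec:resolvent}

\subsection{The unperturbed operator}

Let $\tau z := 1 + \zeta z$. Then $\tau^k z = v_k + \zeta^k z$, where
\begin{equation} \label{eq:vk}
 v_k := \frac{\zeta^k - 1}{\zeta - 1} = \eps^{k-1} r_k, \qquad
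 r_k := \frac{\sin(\pi k/q)}{\sin(\pi/q)}, \qquad k \in \{0,\ldots,q\}.
\end{equation}
In particular, $v_0 = v_q = 0$, $v_1 = 1$, $r_k = r_{q-k}$, and $\tau^q$ is the
identity map. Denote by $P$ the closed regular polygon with the vertices
$v_0,\ldots,v_{q-1}$. The rotation $\tau$ maps $P$ onto itself, and $\tau^k$ maps
$[0,1]$ onto the side $[v_k,v_{k+1}]$. Note that $0 \le \arg z \le \pi - 2\pi/q$
for $z \in P \setminus \{0\}$.

For an entire function $y$ we put
\begin{equation} \label{eq:S}
 (Sy)(z) := y(z) - \alpha\, y(\tau z).
\end{equation}

\begin{lemma} \label{lem:S}
The map $S$ is a bijection of the space of entire functions, and
\begin{equation} \label{eq:Sinv}
 (S^{-1}g)(z) = \frac{1}{1-\alpha^q} \sum_{k=0}^{q-1} \alpha^k g(\tau^k z).
\end{equation}
It commutes with $d^n/dz^n$, and $(Sy)^{(j)}(0) = V_j(y)$ for
$j \in \{0,\ldots,n-1\}$.
\end{lemma}

\begin{proof}
Formula~\eqref{eq:Sinv} holds because $\tau^q$ is the identity and
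$\alpha^q \ne 1$. The other statements follow from the equality
$(y \circ \tau)^{(j)} = \zeta^j\, y^{(j)} \circ \tau$, since $\zeta^n = 1$ and
$\tau 0 = 1$.
\end{proof}

Let $L_0$ be the operator generated by~\eqref{eq:ode} and the BC
$V_0(y) = \ldots = V_{n-1}(y) = 0$. Recall that for a two-point BVP every point
which is not an eigenvalue is regular, and the resolvent is compact.

\begin{corollary} \label{cor:volterra}
The spectrum of $L_0$ is empty, so that $L_0^{-1}$ is a Volterra operator.
\end{corollary}

\begin{proof}
If $L_0 y = \la y$, then by Lemma~\ref{lem:S} the function $Sy$
solves~\eqref{eq:ode} and has zero Cauchy data at $0$. Hence $Sy = 0$ and $y=0$.
\end{proof}

\subsection{One-dimensional perturbations}

From now on, until the Appendix, $L$ is the operator generated by the
BVP~\eqref{eq:ode}, \eqref{eq:pert}. Set
\begin{equation} \label{eq:phi}
 \varphi_j(z,\la) := \sum_{l=0}^{\infty} \frac{\la^l z^{nl+j}}{(nl+j)!}, \qquad
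 \psi(\cdot,\la) := S^{-1} \varphi_\nu(\cdot,\la), \qquad
 \Delta(\la) := U\bigl(\psi(\cdot,\la)\bigr).
\end{equation}

\begin{proposition} \label{prop:resolvent}
The spectrum of $L$ is the zero set of $\Delta$. If $\Delta(\la) \ne 0$, then
\begin{equation} \label{eq:resolvent}
 (L-\la)^{-1} f - (L_0-\la)^{-1} f
 = - \frac{U\bigl((L_0-\la)^{-1} f\bigr)}{\Delta(\la)}\, \psi(\cdot,\la),
 \qquad f \in L^2[0,1].
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:S}, a solution $y$ of~\eqref{eq:ode} satisfies $V_j(y)=0$ for
all $j \ne \nu$ if and only if $Sy$ is a multiple of $\varphi_\nu(\cdot,\la)$,
that is, $y$ is a multiple of $\psi(\cdot,\la)$. This proves the first statement.
Next, $(L_0-\la)^{-1}f + c\,\psi(\cdot,\la)$ solves the equation
$y^{(n)} - \la y = f$ and satisfies the same $n-1$ conditions for every
$c \in \bC$. The condition $U(y)=0$ determines $c$ and gives~\eqref{eq:resolvent}.
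\end{proof}

So the resolvent difference has rank one unless $L = L_0$
(cf.~\cite[Proposition~2.3]{ALMO18}). We now come to an identity analogous to
the one used in~\cite{ALMO18}. Put
\begin{equation} \label{eq:GY}
 \cG_\nu := \{g \text{ entire} :\ g(\omega z) = \omega^\nu g(z)\}, \qquad
 \cY_\nu := S^{-1} \cG_\nu.
\end{equation}
We regard $\cY_\nu$ as a linear subset of $L^2[0,1]$. It depends neither on $\la$
nor on $U$.

\begin{proposition} \label{prop:root}
Every root function of $L$ belongs to $\cY_\nu$.
\end{proposition}

\begin{proof}
A root function $y$ satisfies $(d^n/dx^n - \la)^m y = 0$ for some $\la$ and $m$,
so it is entire. The root subspace lies in $\dom L$ and is invariant under $L$.
Hence $y^{(nl)} \in \dom L$ for all $l \ge 0$. For $g := Sy$ Lemma~\ref{lem:S}
yields
\begin{equation*}
 g^{(nl+j)}(0) = V_j\bigl(y^{(nl)}\bigr) = 0, \qquad l \ge 0, \quad
 j \in \{0,\ldots,n-1\} \setminus \{\nu\}.
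\end{equation*}
Thus the Taylor series of $g$ contains only the powers $z^{nl+\nu}$, and
$g \in \cG_\nu$.
\end{proof}

\subsection{Two-term boundary conditions}

Let us specialize to
\begin{equation} \label{eq:U}
 U(y) = y^{(\nu)}(0) - \beta \zeta^\nu y^{(\nu)}(1), \qquad
 \beta \in \bC \setminus \{\alpha\},
\end{equation}
and write $L = L(\alpha,\beta,\nu)$ in this case.

\begin{lemma} \label{lem:nondeg}
If $\alpha\zeta^\nu \ne -1$, then the BVP~\eqref{eq:ode}, \eqref{eq:pert},
\eqref{eq:U} is nondegenerate.
\end{lemma}

\begin{proof}
Put $a := \alpha\zeta^\nu$. We have
$U(y) = V_\nu(y) + (\alpha-\beta)\zeta^\nu y^{(\nu)}(1)$, $V_\nu(\psi)=1$ and
$\varphi_\nu^{(\nu)} = \varphi_0$. Since $\tau^{k-1}1 = v_k$,
formula~\eqref{eq:Sinv} gives
\begin{equation} \label{eq:Delta}
 \Delta(\la) = 1 + \frac{(\alpha-\beta)\zeta^\nu}{1-\alpha^q}
 \sum_{k=1}^{q} a^{k-1} \varphi_0(v_k,\la).
\end{equation}
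This is an entire function of order at most $1/n < 1$. If $l \ge 2$ is even, then
$v_k^{nl} = r_k^{nl}$ by~\eqref{eq:vk}. So the coefficient of $\la^l$ in $\Delta$
is a nonzero multiple of
\begin{equation*}
 s_l := \sum_{k=1}^{q-1} a^{k-1} r_k^{nl}.
\end{equation*}
Let $m := \lfloor q/2 \rfloor$. The largest of the numbers $r_k$ is $r_m$. It
occurs only for $k=m$ if $q$ is even, and only for $k \in \{m,m+1\}$ if $q$ is
odd. Hence $s_l / r_m^{nl}$ tends to $a^{m-1}$ or to $a^{m-1}(1+a)$,
respectively. Both limits are nonzero, so $\Delta$ is not a polynomial. By the
Hadamard factorization theorem it has infinitely many zeros.
\end{proof}

\begin{lemma} \label{lem:adjoint}
The operator $L(\alpha,\beta,\nu)^*$ is unitarily equivalent to
$L(\ol{\alpha}\zeta, \ol{\beta}\zeta, n-1-\nu)$.
\end{lemma}

\begin{proof}
Write the BC as $y^{(j)}(0) = c_j y^{(j)}(1)$, where $c_j = \alpha\zeta^j$ for
$j \ne \nu$ and $c_\nu = \beta\zeta^\nu$. Integration by parts shows that the
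adjoint operator is given by the expression $(-1)^n u^{(n)}$ and the BC
$u^{(k)}(1) = \ol{c_{n-1-k}}\, u^{(k)}(0)$. The unitary substitution
$w(x) = u(1-x)$ turns these into $w^{(n)}$ and
$w^{(k)}(0) = \ol{c_{n-1-k}}\, w^{(k)}(1)$. It remains to note that
$\ol{\zeta}^{\,n-1-k} = \zeta^{k+1}$.
\end{proof}

\section{Functions annihilating the root functions} \label{sec:annih}

In this section $q$ is odd and $n$ is even, so that $2q$ divides $n$. Then $\eps$
is a power of $\omega$, and therefore
\begin{equation} \label{eq:geps}
 g(\eps z) = \eps^\nu g(z), \qquad g \in \cG_\nu.
\end{equation}
By~\eqref{eq:vk}, the rotation by $\eps$ carries the direction of each segment
$[0,v_k]$ to that of the next one. These segments come in pairs of equal length.
We shall move the integrals from the sides of $P$ to these segments and make them
cancel in pairs.

Consider the set
\begin{equation} \label{eq:Gamma}
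 \Gamma := \bigl\{\gamma \in \bC :\ e^{i\pi\gamma/q} = -\alpha\eps^\nu,\
 \Re\gamma > 1 \bigr\}.
\end{equation}
It is an infinite arithmetic progression with difference $2q$. For
$\gamma \in \Gamma$ put
\begin{equation} \label{eq:F}
 F_\gamma(z) := \sum_{k=0}^{q-1} \alpha^{q-1-k} \zeta^k (\tau^k z)^{\gamma-1},
 \qquad z \in P,
\end{equation}
with the principal branch of the power. The function $F_\gamma$ is continuous on
$P$ and is holomorphic near every point of $P$ other than a vertex. Since the sum
telescopes,
\begin{equation} \label{eq:Feq}
 \zeta F_\gamma(\tau z) - \alpha F_\gamma(z) = (1-\alpha^q)\, z^{\gamma-1},
 \qquad z \in P.
\end{equation}

\begin{theorem} \label{th:annih}
Let $q$ be odd and $n$ even. The functions $F_\gamma$, $\gamma \in \Gamma$, are
linearly independent on $[0,1]$, and
\begin{equation} \label{eq:annih}
 \int_0^1 F_\gamma(x)\, y(x)\,dx = 0, \qquad y \in \cY_\nu, \quad
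 \gamma \in \Gamma.
\end{equation}
\end{theorem}

\begin{proof}
\textbf{(i)} Suppose that a finite sum $\sum c_\gamma F_\gamma$ vanishes on
$(0,1)$. By analyticity it vanishes on $P$. Then~\eqref{eq:Feq} shows that
$\sum c_\gamma z^{\gamma-1} = 0$ on $P$, and hence all $c_\gamma$ are zero.

\textbf{(ii)} Fix $\gamma \in \Gamma$ and $y = S^{-1}g$ with $g \in \cG_\nu$, and
denote the integral in~\eqref{eq:annih} by $I$. The functions
$H_k(z) := \zeta^{-k} F_\gamma(\tau^{-k}z)$ are continuous on $P$ and holomorphic
in its interior. We substitute $z = \tau^k x$ and apply the Cauchy theorem to the
triangle with the vertices $0$, $v_k$, $v_{k+1}$. This gives
\begin{equation*}
 \int_0^1 F_\gamma(x)\, g(\tau^k x)\,dx = \int_{v_k}^{v_{k+1}} H_k\, g\,dz
 = \int_0^{v_{k+1}} H_k\, g\,dz - \int_0^{v_k} H_k\, g\,dz,
\end{equation*}
where all integrals are taken over straight segments. Multiply by $\alpha^k$ and
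sum over $k \in \{0,\ldots,q-1\}$. In view of~\eqref{eq:Sinv} and the equalities
$v_0 = v_q = 0$, we get
\begin{equation*}
 (1-\alpha^q)\, I = \sum_{k=1}^{q-1} \alpha^{k-1}
 \int_0^{v_k} (H_{k-1} - \alpha H_k)\, g\,dz.
\end{equation*}
By~\eqref{eq:Feq},
$H_{k-1}(z) - \alpha H_k(z) = (1-\alpha^q)\,\zeta^{-k} (\tau^{-k}z)^{\gamma-1}$.
Therefore
\begin{equation} \label{eq:I}
 I = \sum_{k=1}^{q-1} \alpha^{k-1} \int_0^{v_k} (\tau^{-k}z)^{\gamma-1}\, g(z)\,
 \zeta^{-k}dz.
\end{equation}

\textbf{(iii)} In the $k$th integral put $z = \eps^{k-1}(r_k - t)$, where $t$ runs
from $r_k$ to $0$. Since $\eps^q = -1$, we have
\begin{equation*}
 \tau^{-k}z = \zeta^{-k}(z - v_k) = \eps^{q-k-1}\, t, \qquad
 \zeta^{-k}dz = \eps^{q-k-1}dt.
\end{equation*}
The argument $(q-k-1)\pi/q$ lies in $[0,\pi)$, so it agrees with the principal
branch. Let $\varkappa := e^{i\pi\gamma/q}$. By~\eqref{eq:geps} the $k$th integral
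in~\eqref{eq:I} equals
\begin{equation*}
 -\varkappa^{q-k-1}\, \eps^{\nu(k-1)} J_k, \qquad \text{where} \quad
 J_k := \int_0^{r_k} t^{\gamma-1} g(r_k - t)\,dt.
\end{equation*}
As $\alpha\eps^\nu/\varkappa = -1$ by~\eqref{eq:Gamma}, we arrive at
\begin{equation*}
 I = -\varkappa^{q-2} \sum_{k=1}^{q-1} (-1)^{k-1} J_k.
\end{equation*}
Now $J_k = J_{q-k}$ because $r_k = r_{q-k}$, while $k$ and $q-k$ have opposite
parities because $q$ is odd. Hence $I=0$.
\end{proof}

\section{Analyticity of functions in the closed span} \label{sec:analytic}

For other pairs $(n,q)$ we have no explicit annihilating functions. We estimate
$g$ in a complex disc in terms of $\|S^{-1}g\|$ instead. The next lemma shows that
such an estimate may contain a lower order term. Below, $C$ denotes various
constants independent of $g$.

\begin{lemma} \label{lem:apriori}
Let $\delta \in (0,1/2)$, $J := [\delta,1-\delta]$ and $0 < r' < r$. Assume that
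$|\tau^k x| < r$ for all $x \in J$ and all $k$, and that
\begin{equation} \label{eq:apriori}
 M_g(r) \le C \bigl( \|S^{-1}g\| + M_g(r') \bigr), \qquad g \in \cG_\nu.
\end{equation}
Then every function in the closure $\ol{\cY_\nu} \subset L^2[0,1]$ coincides a.e.
on $J$ with a function holomorphic in a neighborhood of $J$. In particular,
$\ol{\cY_\nu}$ has infinite codimension.
\end{lemma}

\begin{proof}
Choose $N$ with $C(r'/r)^N \le 1/2$, where $C$ is the constant
in~\eqref{eq:apriori}. Let $\cG'$ consist of those $g \in \cG_\nu$ that vanish at
$0$ to order at least $N$. For $g \in \cG'$ the Schwarz lemma gives
$M_g(r') \le (r'/r)^N M_g(r)$, and hence $M_g(r) \le 2C\|S^{-1}g\|$.

The set $O := \{z : |\tau^k z| < r \text{ for all } k\}$ is an open neighborhood
of $J$. By~\eqref{eq:Sinv},
\begin{equation*}
 \sup_{z \in O} |y(z)| \le C \|y\|, \qquad y \in S^{-1}\cG'.
\end{equation*}
So a sequence in $S^{-1}\cG'$ that converges in $L^2[0,1]$ converges uniformly on
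$O$, and its limit is holomorphic there. Further, $\cY_\nu$ is the sum of
$S^{-1}\cG'$ and a finite-dimensional space of polynomials. Therefore
$\ol{\cY_\nu}$ is the sum of the closure of $S^{-1}\cG'$ and the same space. This
proves the first statement.

It follows that $\ol{\cY_\nu}$ contains no nonzero function supported in
$[\delta,1/2]$. Such functions form an infinite-dimensional space, which proves
the second statement.
\end{proof}

We begin with the square.

\begin{proposition} \label{prop:square}
If $q=4$ and $n \ge 12$, then the assumptions of Lemma~\ref{lem:apriori} hold for
some $\delta \in (0,1/2)$.
\end{proposition}

\begin{proof}
Put $\ell := 1 - \tan(\pi/4 - \pi/n)$. Then
$0 < \ell \le 1 - 1/\sqrt{3} < 1/2$. Fix $\delta \in (\ell,1/2)$ and set
\begin{equation*}
 r' := \sqrt{1+\ell^2}, \qquad R := \sqrt{1+(1-\ell)^2}.
\end{equation*}
Choose $r$ with $\sqrt{1+(1-\delta)^2} < r < R$. Then $r' < r$. The polygon $P$ is
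the unit square, so $|\tau^k x| < r$ for $x \in [\delta,1-\delta]$.

Let $K_0$ be the broken line with the vertices $1 + i(1-\ell)$, $1+i$ and
$(1-\ell)+i$. Along it $\arg z$ increases from $\pi/4 - \pi/n$ to
$\pi/4 + \pi/n$. Moreover, $|z| \ge R$ on $K_0$, with equality at both ends. Hence
$K := \bigcup_{j} \omega^j K_0$ is a closed Jordan curve surrounding the disc
$|z| < R$. Since $|g(\omega z)| = |g(z)|$, the Cauchy formula gives
\begin{equation} \label{eq:K0}
 M_g(r) \le C \|g\|_{L^2(K_0)}, \qquad g \in \cG_\nu.
\end{equation}
On the other hand, for $y = S^{-1}g$ formula~\eqref{eq:Sinv} reads
\begin{equation*}
 (1-\alpha^4)\, y(x) = g(x) + \alpha\, g(1+ix) + \alpha^2 g(1-x+i)
 + \alpha^3 g(i-ix).
\end{equation*}
When $x$ runs over $[1-\ell,1]$, the point $1+ix$ runs over the vertical part of
$K_0$, and the other three arguments of $g$ stay in the disc $|z| \le r'$. When
$x$ runs over $[0,\ell]$, the point $1-x+i$ runs over the horizontal part of
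$K_0$, and again the other three arguments stay in that disc. Consequently,
$\|g\|_{L^2(K_0)} \le C(\|y\| + M_g(r'))$. Together with~\eqref{eq:K0} this
yields~\eqref{eq:apriori}.
\end{proof}

If $q$ is odd, then $P$ has two vertices at the maximal distance from the origin,
and their contributions to $y$ must be separated. This can be done when the
rotation by $\omega$ is small enough.

\begin{proposition} \label{prop:general}
For any $q \ge 3$ and $\delta \in (0,1/2)$ there is $n_0(q,\delta)$ such that the
assumptions of Lemma~\ref{lem:apriori} hold whenever $n \ge n_0(q,\delta)$.
\end{proposition}

\begin{proof}
\textbf{(i) Geometry.} Let $W$ be the closed triangle with the vertices
$1-\delta$, $1$ and $\tau\delta$. We call $\tau^{k-1}W$ the corner of $P$ at
$v_k$. Let $P'$ be the convex hull of all the points $\tau^k\delta$ and
$\tau^k(1-\delta)$, that is, the polygon $P$ with its corners cut off. It is
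invariant under $\tau$ and contains the segments $[\delta,1-\delta]$ and
$[1-\delta,\tau\delta]$.

Put $m := \lfloor q/2 \rfloor$. The maximum of $|z|$ on $P$ equals $r_m$. It is
attained only at $v_m$ if $q$ is even, and only at $v_m$ and $v_{m+1}$ if $q$ is
odd. We call these vertices remote. Let $R$ be the maximum of $|z|$ over the union
of $P'$ and the corners at all vertices that are not remote. Then $R < r_m$. Note
that $[0,\delta]$ lies in the corner at $v_0$, which is not remote.

Choose a closed disc $B$ in the interior of the corner at $v_m$, so close to $v_m$
that $|z| > R$ on $B$ and, for odd $q$, also on $\tau B$. All these objects depend
only on $q$ and $\delta$. For $g \in \cG_\nu$ and $y = S^{-1}g$ we write
\begin{equation*}
 A(g) := \|y\| + M_g(R).
\end{equation*}

\textbf{(ii) An estimate in the corner.} We bound $y$ on the three sides of $W$.
The side $[1-\delta,1]$ is a part of $[0,1]$. On the side $[1,\tau\delta]$ we have,
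by~\eqref{eq:S},
\begin{equation*}
 y(\tau x) = \alpha^{-1}\bigl(y(x) - g(x)\bigr), \qquad |g(x)| \le M_g(R),
 \qquad x \in [0,\delta].
\end{equation*}
The third side lies in $P'$, so there $|y| \le C M_g(R)$ by~\eqref{eq:Sinv}. Thus
$\|y\|_{L^2(\partial W)} \le C A(g)$. The disc $\tau^{1-m}B$ lies in the interior
of $W$, and the Cauchy formula gives $|y| \le C A(g)$ on this disc.

Let $z \in B$ and apply~\eqref{eq:Sinv} at the point $w := \tau^{1-m}z$. The point
$\tau^k w$ lies in the corner at $v_{k+1}$. Hence $|g(\tau^k w)| \le M_g(R)$ unless
$v_{k+1}$ is remote. We conclude that for $z \in B$
\begin{align}
 |g(z)| &\le C A(g) && \text{if $q$ is even}, \label{eq:even} \\
 |g(z) + \alpha\, g(\tau z)| &\le C A(g) && \text{if $q$ is odd}. \label{eq:odd}
\end{align}
We shall also use the following consequence of the equality
$|g(\omega z)| = |g(z)|$: the number $M_g(r)$ is the maximum of $|g|$ over any
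closed arc of the circle $|z| = r$ of angular measure $2\pi/n$.

\textbf{(iii) Even $q$.} Let $r > R$ be the modulus of the center of $B$. For large
$n$ the disc $B$ contains such an arc. So~\eqref{eq:even}
implies~\eqref{eq:apriori} with $r' = R$.

\textbf{(iv) Odd $q$.} The quantity $|\tau z| = |z + \ol{\zeta}|$ is not constant
on any arc of a circle centered at the origin. Hence there are two interior points
$z_0$ and $z_0 e^{i\theta_0}$ of $B$, with $\theta_0$ real, such that
\begin{equation*}
 |\tau(z_0 e^{i\theta_0})| < |\tau z_0| =: r.
\end{equation*}
By the choice of $B$ we have $r > R$. Fix $r'$ with
$\max\{R, |\tau(z_0 e^{i\theta_0})|\} < r' < r$. By continuity there is $\eta > 0$
such that
\begin{equation} \label{eq:eta}
 z \in B, \quad z e^{i\theta} \in B, \quad |\tau(z e^{i\theta})| \le r'
 \qquad \text{whenever} \quad |z - z_0| < \eta, \quad |\theta - \theta_0| < \eta.
\end{equation}
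Let $n$ be so large that $2\pi/n < \eta$ and $2\pi r/n < \eta$. Then
$|2\pi j/n - \theta_0| < \eta$ for some $j \in \bZ$. Moreover, the arc of the
circle $|u| = r$ with midpoint $\tau z_0$ and angular measure $2\pi/n$ lies in the
disc $|u - \tau z_0| < \eta$.

Take $u$ on this arc and put $z := \tau^{-1}u$ and $z' := \omega^j z$. Since $\tau$
is an isometry, $|z - z_0| < \eta$. By~\eqref{eq:eta}, $z, z' \in B$ and
$|\tau z'| \le r'$. Using~\eqref{eq:odd} at $z$ and at $z'$, we obtain
\begin{equation*}
 |\alpha\, g(u)| \le |g(z)| + C A(g) = |g(z')| + C A(g)
 \le |\alpha|\, M_g(r') + 2C A(g).
\end{equation*}
Taking the maximum over $u$ and recalling that $R < r'$, we
get~\eqref{eq:apriori}.

Finally, in both cases $r > R$. Since $\tau^k[\delta,1-\delta] \subset P'$, the
remaining assumption of Lemma~\ref{lem:apriori} holds as well. The lower bound
imposed on $n$ depends only on $q$ and $\delta$.
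\end{proof}

\section{Incompleteness under rank one perturbations} \label{sec:main}

We can now prove the results stated in the Introduction.

\begin{proof}[Proof of Theorem~\ref{th:defect}]
By Proposition~\ref{prop:root}, the closed span of the root functions is contained
in $\ol{\cY_\nu}$. In case (i), Theorem~\ref{th:annih} provides infinitely many
linearly independent functions $\ol{F_\gamma}$ orthogonal to $\cY_\nu$. Case (ii)
follows from Proposition~\ref{prop:square} and Lemma~\ref{lem:apriori}. Case (iii),
with $n_0(q) := n_0(q,1/4)$, and the last statement follow from
Proposition~\ref{prop:general} and the same lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The BC~\eqref{eq:explicit} generate the operator $L = L(2,0,0)$. By
Lemma~\ref{lem:nondeg} this problem is nondegenerate. By Lemma~\ref{lem:adjoint}
the operator $L^*$ is unitarily equivalent to $L(2\zeta,0,n-1)$. Hence both $L$
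and $L^*$ have infinite defect whenever the pair $(n,q)$ falls under one of the
cases of Theorem~\ref{th:defect}.

\textbf{(i)} Let $n \ge 6$ be even and $n \ne 8$. If $n$ has an odd divisor
$q \ge 3$, then case (i) of Theorem~\ref{th:defect} applies. Otherwise $n$ is a
power of two and $n \ge 16$, so case (ii) applies with $q=4$.

\textbf{(ii)} The first statement is case (iii) of Theorem~\ref{th:defect}. It
implies that, for every $Q$, all sufficiently large integers with an odd prime
factor $p \le Q$ belong to $\cN$. So the upper density of the complement of $\cN$
does not exceed $\prod_{3 \le p \le Q} (1 - 1/p)$. This product tends to zero as
$Q \to \infty$.
\end{proof}

\begin{example}
Let us verify the claims of Example~\ref{ex:six}. The problem~\eqref{eq:six}
generates the operator $L(\ol{\eps},0,0)$ with $n=6$, $q=3$ and
$\eps = e^{i\pi/3}$. Here $\alpha = \ol{\eps}$, $\alpha^3 = -1$,
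$\tau^2 x = \eps(1-x)$ and $\alpha + \alpha^2 = -i\sqrt{3}$. Since
$\varphi_0(\eps z,\la) = \varphi_0(z,\la)$, we have
\begin{equation*}
 2\psi(x,\la) = \varphi_0(x,\la) + \alpha\, \varphi_0(1+\zeta x,\la)
 + \alpha^2 \varphi_0(1-x,\la), \qquad
 2\Delta(\la) = 1 - i\sqrt{3}\, \varphi_0(1,\la).
\end{equation*}
The set~\eqref{eq:Gamma} is $\Gamma = \{2, 8, 14, \ldots\}$. Thus all the functions
$F_\gamma$ are polynomials, and the first of them is
\begin{equation*}
 F_2(x) = \alpha^2 x + \alpha\zeta(1+\zeta x) + \zeta^2\eps(1-x) = 1-2x.
\end{equation*}

For eigenfunctions the orthogonality can also be seen directly. Let
$y = \psi(\cdot,\la)$ and $h := \varphi_0^{(4)}(\cdot,\la)$. Then $h(0)=0$ and
$h(\eps) = \eps^{-4}h(1)$. Hence
\begin{equation*}
 2y^{(4)}(1) = h(1) + \alpha\zeta^4 h(\eps) = (1+\eps^3)\,h(1) = 0,
\end{equation*}
and so $y^{(4)}(0) = \eps\, y^{(4)}(1) = 0$ too. As $y^{(5)}(0) = -y^{(5)}(1)$,
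integration by parts gives
\begin{equation*}
 \la \int_0^1 (1-2x)\, y\,dx
 = 2\bigl(y^{(4)}(1) - y^{(4)}(0)\bigr) - \bigl(y^{(5)}(0) + y^{(5)}(1)\bigr) = 0.
\end{equation*}
It remains to note that $\la=0$ is not an eigenvalue.
\end{example}

\begin{remark}
(i) The form $U$ plays no role in Proposition~\ref{prop:root}. So, in the cases
listed in Theorem~\ref{th:defect}, no choice of the last condition makes the
problem complete, even if it involves interior points or integrals.

(ii) Some restriction on the pair $(n,q)$ is necessary. If $n = q \in \{3,4\}$,
then the operator $L(2,0,0)$ is complete by Lemma~\ref{lem:nondeg} and
Proposition~\ref{prop:low} below.

(iii) In~\cite{ALMO18} an operator and its adjoint behave differently. In the
examples of Theorem~\ref{th:main} both have infinite defect.
\end{remark}

\begin{remark}
We have not determined all the orders for which \textbf{Problem 1} has a negative
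solution. The least such order is $5$ or $6$. The only even order left undecided
is $n=8$. For $n=8$ and $q=4$ the two intervals $[0,\ell]$ and $[1-\ell,1]$ in the
proof of Proposition~\ref{prop:square} overlap. Prime orders $n \ge 5$ are not
covered by our method, and for odd composite orders we need $n \ge n_0(q)$ for
some divisor $q \ge 3$.
\end{remark}

\section{Appendix. Boundary value problems of order three and four}
\label{sec:appendix}

The following fact is not claimed as new. It is an instance of the classical
method based on resolvent estimates along rays (cf.~\cite{Kel51, Shk83}), and we
include the short proof for completeness.

\begin{proposition} \label{prop:low}
For $n \in \{3,4\}$ every nondegenerate BVP~\eqref{eq:ode}--\eqref{eq:bc} is
complete.
\end{proposition}

\begin{proof}
Let $\la = \rho^n$, $\omega = e^{2\pi i/n}$, and
\begin{equation*}
 D(\rho) := \det\bigl(U_j(e^{\rho\omega^k x})\bigr)_{j,k=0}^{n-1}
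 = \sum_{w} p_w(\rho)\, e^{\rho w}, \qquad
 h(\rho) := \sum_{k=0}^{n-1} \max\{\Re(\rho\omega^k), 0\}.
\end{equation*}
Here the $p_w$ are nonzero polynomials, and each exponent $w$ is the sum of a
subset of the $n$th roots of unity. To solve $(L-\la)y = f$, take the particular
solution given by convolution with the bounded fundamental solution of
$d^n/dx^n - \la$ on the line. Correct it by a linear combination of the functions
$e^{\rho\omega^k x}/\max\{1,|e^{\rho\omega^k}|\}$, which are bounded by $1$ on
$[0,1]$. Cramer's rule gives, for some $N$,
\begin{equation} \label{eq:cramer}
 \|(L-\la)^{-1}\| \le C|\rho|^N \bigl(1 + e^{h(\rho)}/|D(\rho)|\bigr),
 \qquad |\rho| \ge 1.
\end{equation}

Since the problem is nondegenerate, $D$ has a nonzero exponent. Let $w$ be an
exponent of $D$ of the largest modulus, and let $\rho = t\ol{w}$, $t > 0$. For
$n=3$ the possible nonzero exponents are the sixth roots of unity. For $n=4$ they
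are $\pm 1$, $\pm i$ and $\pm 1 \pm i$. In each case $\Re(\rho w) = h(\rho)$, while
$\Re(\rho w') < h(\rho)$ for all other exponents $w'$ of $D$. Hence
$|D(\rho)| \ge c\, e^{h(\rho)}$ for large $t$. By~\eqref{eq:cramer} the resolvent
has power growth along a ray.

Let $f$ be orthogonal to all root functions of $L$. Then
$((L-\la)^{-1}g, f)$ is an entire function of $\la$ for every $g \in L^2[0,1]$. It
is a quotient of entire functions of order at most $1/n$, so its order is less
than $1/2$. By the Phragm\'en--Lindel\"of theorem it is a polynomial, of degree
bounded independently of $g$. Thus $u(\mu) := (L^*-\mu)^{-1}f$ is a polynomial in
$\mu$ with coefficients in $\dom L^*$. Comparing the leading coefficients in the
identity $(L^*-\mu)u(\mu) = f$, we see that $u=0$ and $f=0$.
\end{proof}

\end{document}
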